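\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\setenumerate{label=\textup{(}\roman*\textup{)}}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\freiman}{Fre\u{\i}man}

\title{The optimal dimension of a large piece of a set of small doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

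\begin{document}

\begin{abstract}
We show that a finite set $A\subseteq\ZZ^n$ with $|A+A|\le K|A|$ has a subset of affine dimension at most $(1+\eps)\log_2K$ and relative density $K^{-O(\log(1/\eps))}$. The constant $1$ in the dimension and the order of the exponent are both best possible. In particular, no polynomial bound holds at dimension $\log_2K+O(1)$.

We deduce the \freiman{}--Bilu theorem with bounds of optimal order: $A$ is covered by $K^{O(\log\log K)}$ translates of a progression of rank at most $\log_2K+o(1)$ and size at most $|A|$.

The proof combines a discrete Brunn--Minkowski inequality, driven by reduction modulo $2$, with a smoothing procedure that has almost no effect on the doubling constant.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and statements}

Our starting point is the principle that a set with small sumset should have a large piece of small dimension. Two notions of dimension are in use. All logarithms are to base $2$.

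\begin{definition}
For a finite non-empty set $A\subseteq\ZZ^n$, write $\rk(A)$ for the dimension of its affine span. A bijection $\phi$ from $A$ to a subset of some $\ZZ^m$ is a \emph{\freiman{} isomorphism} if $x+y=z+w$ is equivalent to $\phi(x)+\phi(y)=\phi(z)+\phi(w)$. The \emph{\freiman{} dimension} $\dim(A)$ is the largest value of $\rk(\phi(A))$ over all such $\phi$.
\end{definition}

Manners \cite{manners} proved that a set $A\subseteq\ZZ$ with at least $|A|^3/K$ additive quadruples has a subset of \freiman{} dimension $O(\log K)$ and density $\exp(-O(\log^2K))$. By the Balog--Szemer\'edi--Gowers theorem, one may equally assume $|A+A|\le K|A|$, and we work with this hypothesis. Green, Manners and Tao \cite{gmt} lowered the exponent $2$ to $5/3+o(1)$, and showed that a polynomial bound would follow from Marton's conjecture over $\FF_2^n$. Gowers, Green, Manners and Tao then proved that conjecture, and so obtained the ``weak Polynomial \freiman{}--Ruzsa theorem''.

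\begin{theorem}[{\cite[Theorem 1.3]{ggmt}}]\label{thm:weak}
If $A\subseteq\ZZ^n$ and $|A+A|\le K|A|$, there is $A'\subseteq A$ with $\rk(A')=O(\log K)$ and $|A'|\ge K^{-O(1)}|A|$.
\end{theorem}

The dimension given by the argument of \cite{gmt} is $40\log K$, while the boxes $\{1,\dots,N\}^n$ show that one cannot do better than $\log K$. The latter is the truth if we accept a much smaller piece. Indeed, the \freiman{}--Bilu theorem \cite{bilu,freiman}, in the form due to Green and Tao \cite{gt}, covers $A$ by $\exp(O(K^3\log^3K))\,\delta^{-O(K)}$ translates of a generalized arithmetic progression of rank at most $\log K+\delta$ and size at most $|A|$.

One would like to have the sharp dimension and a polynomial density at the same time. Our main result comes within a factor $1+\eps$ of this.

\begin{theorem}\label{thm:main}
Let $K\ge2$ and $1/K\le\eps\le1/2$. If $A\subseteq\ZZ^n$ is finite and non-empty with $|A+A|\le K|A|$, there is a subset $A'\subseteq A$ such that
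\[
 \rk(A')\le(1+\eps)\log K\qquad\text{and}\qquad |A'|\ge K^{-O(\log(1/\eps))}|A|.
\]
\end{theorem}

The $\eps$ cannot be removed, and the dependence on it is the correct one.

\begin{theorem}\label{thm:lower}
There are absolute constants $c,C>0$ with the following property. For all sufficiently large $K$ and all $(\log\log K)^{-1/2}\le\eps\le c$, there is a finite set $A\subseteq\ZZ^n$, for some $n$, with $|A+A|\le K|A|$, such that every $A'\subseteq A$ with $\rk(A')\le(1+\eps)\log K$ satisfies
\[
 |A'|\le K^{-\frac12\log(1/\eps)+C}|A|.
\]
\end{theorem}

In particular, a piece of dimension $\log K+O(1)$ may be forced to have density $K^{-\Omega(\log\log\log K)}$. The sharp constant also holds for \freiman{} dimension, which is the setting of \cite{manners}.

\begin{corollary}\label{cor:freiman}
Under the hypotheses of Theorem \ref{thm:main}, there is $A'\subseteq A$ with $\dim(A')\le(1+\eps)\log K+1$ and $|A'|\ge K^{-O(\eps^{-1}\log(1/\eps))}|A|$.
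\end{corollary}

Finally we consider progressions. The strongest known form of \freiman{}'s theorem is due to Raghavan \cite{raghavan}. It covers $A$ by $K^{O(\log\log K)}$ translates of a convex progression of dimension $O(\log K\log\log K)$ and size $K^{O(\log\log K)}|A|$. Combining his method with ours gives the following.

\begin{theorem}\label{thm:bilu}
Let $K\ge4$, and let $A\subseteq\ZZ^n$ be finite and non-empty with $|A+A|\le K|A|$. Then $A$ is covered by $K^{O(\log\log K)}$ translates of a proper generalized arithmetic progression of rank at most $\log K+1/\log K$ and size at most $|A|$.
\end{theorem}

The number of translates is optimal up to the implied constant. Indeed, Lovett and Regev \cite{lr} found sets for which $K^{\Omega(\log\log K)}$ translates are needed, even if rank $O(\log K)$ is allowed.

We should be clear about what is not proved. The Polynomial \freiman{}--Ruzsa conjecture for convex progressions is not settled here. For pieces of dimension $\log K+1$, our results place the optimal exponent of $K$ only between the orders $\log\log\log K$ and $\log\log K$. We do not claim that the exponent in Corollary \ref{cor:freiman} is optimal, and we do not determine the best dimension constant under an energy hypothesis.

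\subsection{Outline of the proof}

Suppose that $A$ meets $A+u$ in most of its elements for each $u$ in some set $U$. Then $A+A$ contains most of $2\cdot A+u$, and these sets are disjoint for distinct classes of $u$ modulo $2$. If $U$ meets every class modulo $2$ in $\ZZ^r$, it follows that $K\gtrsim2^r$. This suggests the following plan.
\begin{itemize}
\item Replace $A$ by a pair of random variables with almost the same doubling, which are nearly invariant under translation by a large piece $U$ of $A$.
\item Use Marton's conjecture to arrange that a short sum of copies of $U$ is equidistributed modulo $2$ in the lattice it generates.
\item Conclude that this lattice has rank at most $(1+\eps)\log K$.
\end{itemize}
The second step is close to the arguments of \cite{gmt}, and the idea of reducing modulo $2$ goes back to \cite{manners}.

The difficulty is in the first step, since we cannot afford to raise $K$ to any fixed power greater than $1$. As in \cite{ggmt}, we minimize a penalized functional and compare the minimizer with its sum and its fibers. On average these moves do not increase the doubling. Passing to a fiber can double the failure of invariance. The key point is that passing to the sum reduces it by any constant factor we like, provided that we shrink $U$ by a factor $K^{O(1)}$. The square root of the failure therefore decays geometrically on average, and $O(\log(1/\eps))$ rounds are enough.

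\subsection{Layout of the paper}

Section \ref{sec:mod2} contains the arguments modulo $2$. Section \ref{sec:smoothing} contains the smoothing procedure and the proof of Theorem \ref{thm:main}. Corollary \ref{cor:freiman} and Theorem \ref{thm:bilu} are deduced in Section \ref{sec:applications}. The proof of Theorem \ref{thm:lower} is independent of the rest and is given in Section \ref{sec:lower}.

\subsection{Notation}

Implied constants in $O(\cdot)$, $\Omega(\cdot)$ and $\ll$ are absolute, and we make no effort to keep them small. Random variables have finite support. The summands in an expression such as $X+Y$ are independent unless a coupling is specified. We write $H$ for entropy, $I$ for mutual information, $h$ for the binary entropy function, and $U_A$ for a uniform element of $A$. A functional evaluated at $(X\mid W)$ means the average over $w$ of its values at the fibers $(X\mid W=w)$.

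The entropic Ruzsa distance is $d[X;Y]=H(X-Y)-\frac12H(X)-\frac12H(Y)$. It satisfies the triangle inequality. For any homomorphism $\pi$ it also satisfies
\begin{equation}\label{eq:dfib}
 d[X;Y]\ge d[\pi X;\pi Y]+d[X\mid\pi X;\,Y\mid\pi Y],
\end{equation}
where the two fibers are chosen independently \cite[Proposition 1.4]{gmt}.

\section{Reduction modulo $2$ and a Brunn--Minkowski inequality}\label{sec:mod2}

The Ruzsa distance does not see the right constant: for a smooth distribution on $\ZZ^r$ it can be as small as about $r/2$. We use instead the maximal version considered in \cite{ruzsa,gmt}. For a pair $P=(X,Y)$ of distributions on an abelian group $G$, let $F(P)$ be the maximum of $H(X+Y)$ over all couplings of $X$ and $Y$, and put
\[
 D(P)=F(P)-\tfrac12H(X)-\tfrac12H(Y).
\]
Then $D(U_A,U_A)\le\log(|A+A|/|A|)$. Also $D$ is unchanged by translating either variable, swapping them, or negating both.

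We measure the failure of invariance under translation by $U$ using
\[
 J(X;U)=H(X+U)-H(X)=I(U;X+U),\qquad J(P;U)=J(X;U)+J(-Y;U).
\]

\subsection{Basic inequalities}

\begin{lemma}\label{lem:J}
The following hold.
\begin{enumerate}
\item We have $J(X+N;U)\le J(X;U)\le J(X;U+U')\le J(X;U)+J(X;U')$, and $J(X;U)\le J(X;S)+J(S;U)$.
\item If $W$ is jointly distributed with $U$, then $J(X;U\mid W)\le J(X;U)$. If $W$ is jointly distributed with $X$, then $J(X\mid W;U)\le J(X;U)+I(X;W)$.
\item If $P=(X,Y)$, then $J(X\mid X+Y;U)\le J(P;U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first inequality is data processing. The rest of (i) follows from it and the identity $J(X;U+U')=J(X;U)+J(X+U;U')$. Part (ii) holds because $H(X+U\mid W)\le H(X+U)$. In (iii) the left side is $I(U;X+U,X+Y)=I(U;X+U,U-Y)$, and $X+U$ and $U-Y$ are conditionally independent given $U$.
\end{proof}

\begin{lemma}\label{lem:D}
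Let $P=(X,Y)$.
\begin{enumerate}
\item We have $D(P)\ge d[X;-Y]\ge0$ and $J(P;X)\le6D(P)$. Each of
\[
 F(P)-H(Y),\quad |H(X)-H(Y)|,\quad J(X;Y),\quad J(X;X),\quad d[X;X]
\]
is at most $2D(P)$, and likewise with $X$ and $Y$ swapped.
\item If $P$ is a mixture of pairs $P_w$, with weights given by the law of $W$, then $\EE\,D(P_w)\le D(P)+H(W)$.
\item For a homomorphism $\pi$, there is a coupling $(a,b)$ of $\pi X$ and $\pi Y$ with
\[
 D(\pi X,\pi Y)+\EE\,D\big((X\mid\pi X=a),(Y\mid\pi Y=b)\big)\le D(P).
\]
\item For any pair $(U,V)$, there is a coupling $(a,b)$ of $X+U$ and $Y+V$ with
\[
 D(X+U,Y+V)+\EE\,D\big((U\mid X+U=a),(V\mid Y+V=b)\big)\le D(P)+D(U,V).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The quantities $F(P)-H(X)$ and $F(P)-H(Y)$ sum to $2D(P)$, and dominate the non-negative quantities $J(X;Y)$ and $J(Y;X)$ respectively. The remaining claims follow from $J(X;X)\le J(X;Y)+J(Y;X)$, from $d[X;X]\le2d[X;-Y]$, and from
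\[
 J(-Y;X)\le J(-Y;-X)+J(-X;X)=J(Y;X)+d[X;X].
\]

(ii) Mixing optimal couplings gives $F(P)\ge\EE\,F(P_w)$. Also $H(X)\le\EE\,H(X_w)+H(W)$, and similarly for $Y$.

(iii) Couple $\pi X$ and $\pi Y$ optimally, and then couple each pair of fibers optimally. For the resulting coupling, $H(X+Y)\ge H(\pi X+\pi Y)+H(X+Y\mid\pi X,\pi Y)$.

(iv) Apply (iii) to the $G^2$-valued variables $(X,U)$ and $(Y,V)$, each having independent coordinates, and the addition map. By subadditivity of entropy, this pair has $D$ at most $D(P)+D(U,V)$.
\end{proof}

One case of (iv) will be used twice. Write $Z=X+Y$, $X_a=(X\mid Z=a)$, $Y_b=(Y\mid Z=b)$ and $P_{ab}=(X_a,Y_b)$. Combining $(X,Y)$ with $(Y,X)$ gives a coupling $(a,b)$ of two copies of $Z$ such that
\begin{equation}\label{eq:swap}
 2D(P)\ge D(Z,Z)+\EE\,D(P_{ab}).
\end{equation}
Since $-Y_b$ is a translate of $X_b$, Lemma \ref{lem:J}(iii) gives, for every $U$,
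\begin{equation}\label{eq:swapJ}
 J(P_{ab};U)=J(X_a;U)+J(X_b;U),\qquad \EE\,J(X_a;U)\le J(P;U).
\end{equation}

\subsection{The Brunn--Minkowski inequality}

Discrete Brunn--Minkowski inequalities such as those in \cite{gt,hkt} proceed through compressions or progressions. The following version needs no choice of coordinates, and its constants do not depend on the dimension.

\begin{proposition}\label{prop:bm}
Let $G$ be torsion-free and let $U$ take values in a subgroup $\Lambda\le G$. For every pair $P$ and integer $s\ge0$,
\[
 D(P)\ge(1-2^{-s})\,H(U\bmod2\Lambda)-\tfrac s2\,J(P;U).
\]
\end{proposition}

\begin{proof}
Conditioning $X$ and $Y$ on their classes modulo $\Lambda$ preserves $J(P;U)$ on average. By Lemma \ref{lem:D}(iii) it does not increase $D(P)$ on average. After translating, we may therefore assume $G=\Lambda$. Put $q=H(U\bmod2\Lambda)$.

First consider a pair $(Z,Z)$, and write $j=J(Z;U)$. Let $T=Z+U$, and let $(Z_1,U_1)$ and $(Z_2,U_2)$ be copies of $(Z,U)$ that are conditionally independent given $T$. Then $Z_1+Z_2=2T-U_1-U_2$. This determines $U_1+U_2$ modulo $2\Lambda$. Given $U_1$ and $U_2$ it also determines $T$, as $G$ is torsion-free. Hence
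\begin{align*}
 H(Z_1+Z_2)&\ge H(U_1+U_2\bmod2\Lambda)+H(T\mid U_1,U_2)\\
 &\ge H(U\bmod2\Lambda\mid T)+H(T)-2I(U;T)\ \ge\ (q-j)+(H(Z)-j).
\end{align*}
So $D(Z,Z)\ge q-2J(Z;U)$, and likewise $D(Z,Z)\ge q-2J(-Z;U)$. Taking $Z=X+Y$, averaging these two bounds and using Lemma \ref{lem:J}(i), we get $D(Z,Z)\ge q-J(P;U)$.

Now induct on $s$, the case $s=0$ being trivial. By \eqref{eq:swap} and \eqref{eq:swapJ},
\[
 2D(P)\ge\big(q-J(P;U)\big)+(1-2^{1-s})q-(s-1)J(P;U),
\]
which is the required inequality.
\end{proof}

\subsection{Equidistribution modulo $2$}

We use the entropic form of Marton's conjecture.

\begin{theorem}[{\cite[Theorem 1.8]{ggmt}}]\label{thm:pfr}
For $\FF_2^n$-valued $X_1,X_2$ there is a subspace $L$ with $d[X_1;U_L]+d[X_2;U_L]\le11\,d[X_1;X_2]$.
\end{theorem}

Since $2d[X;U_L]=H(X\bmod L)+H(X+U_L)-H(X)$, we have
\begin{equation}\label{eq:subspace}
 H(X\bmod L)\le2d[X;U_L],\qquad \dim L-H(X)\le2d[X;U_L].
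\end{equation}

\begin{lemma}\label{lem:stable}
Let $U_1,U_2$ take values in $\Lambda\cong\ZZ^r$. Suppose that their supports both contain $0$ and together generate $\Lambda$. Write $S(\pi)=H(\pi U_1)+H(\pi U_2)$, and suppose that
\begin{equation}\label{eq:stable}
 d[\pi U_1;\pi U_2]\le\tfrac1{44}S(\pi)\quad\text{for every homomorphism }\pi\colon\Lambda\to\FF_2^n.
\end{equation}
Then $n\le2S(\pi)$ whenever $\pi$ is surjective. Moreover, if $N_s$ is the sum of $2^s$ copies of $U_1+U_2$, then $H(N_s\bmod2\Lambda)\ge(1-(54/55)^s)\,r$.
\end{lemma}

\begin{proof}
We induct on $n$. If $n\ge1$ then $S(\pi)>0$, by the assumption on the supports. Apply Theorem \ref{thm:pfr} to $\pi U_1$ and $\pi U_2$, and let $\pi'$ be $\pi$ followed by reduction modulo $L$. By \eqref{eq:subspace} and \eqref{eq:stable}, $S(\pi')\le S(\pi)/2$ and $2\dim L\le\frac32S(\pi)$. The first inequality shows that $L\ne0$, so $n\le\dim L+2S(\pi')\le2S(\pi)$.

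It follows that $H(\pi N_s)\ge S(\pi)/2\ge n/4$ for every surjective $\pi$. Let $\bar N_s=N_s\bmod2\Lambda$ and $\Delta_s=r-H(\bar N_s)$. In characteristic $2$ we have $d[\bar N_s;\bar N_s]=\Delta_s-\Delta_{s+1}=:\delta$. Theorem \ref{thm:pfr} and \eqref{eq:subspace} give $L$ with $H(\bar N_s\bmod L)\le11\delta$ and $\dim L-H(\bar N_s)\le11\delta$. The first bound forces $r-\dim L\le44\delta$. So $\Delta_s\le55(\Delta_s-\Delta_{s+1})$, as required.
\end{proof}

\section{Smoothing arguments}\label{sec:smoothing}

Theorem \ref{thm:main} will be deduced from the following entropic statement.

\begin{theorem}\label{thm:entropic}
There is an absolute constant $k_0\ge1$ such that the following holds. Let $P_0=(X_0,Y_0)$ be a pair on a torsion-free abelian group. Suppose that $k\ge\max(k_0,D(P_0))$ and $2^{-k}\le\eps\le1/10$. Then there is a finitely generated subgroup $\Lambda$ of rank at most $D(P_0)+O(\eps k)$ such that $H(Y_0\bmod\Lambda)\ll k\log(1/\eps)$.
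\end{theorem}

We fix $P_0$, $k$ and $\eps$. The cost of passing to a piece $U$ is measured by $\rho(U)=J(U;Y_0)$. If $U$ is supported on a coset of $\Lambda$, then $U+Y_0$ determines $Y_0\bmod\Lambda$, and so
\begin{equation}\label{eq:anchor}
 H(Y_0\bmod\Lambda)\le\rho(U).
\end{equation}

We will condition many times, and it is best to keep all the fibers until the end. A \emph{system} $\cU$ is a finitely supported probability distribution on pairs $(U,V)$, where $U$ is supported within the support of $X_0$. We write $D(\cU)$, $\rho(\cU)$ and $J(P;\cU)$ for the averages of $D(U,V)$, $\rho(U)$ and $J(P;U)$. We call $\cU$ \emph{admissible} if $D(\cU)<2k$. The only role of $V$ is to certify, through Lemma \ref{lem:D}(i), that an admissible system satisfies $\EE\,d[U;U]\le4k$.

\begin{proposition}\label{prop:smooth}
There are a pair $P$ and an admissible system $\cU$ with
\[
 D(P)\le D(P_0)+5\eps k,\qquad J(P;\cU)\le\eps^{100}k,\qquad \rho(\cU)\ll k\log(1/\eps).
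\]
\end{proposition}

\subsection{Sums are much smoother than their summands}

We shrink $U$ by revealing noisy observations of it. This is in the spirit of the sampling method of Croot and Sisask \cite{cs}, although the estimate we need is different.

\begin{lemma}\label{lem:observe}
Let $P=(X,Y)$ and $Z=X+Y$. Given $U$, put $O_i=(U+X_i,U-Y_i)$, where the $X_i$ and $Y_i$ are independent copies of $X$ and $Y$. Let $f(m)=I(U;O_1,\dots,O_m)$. Then:
\begin{enumerate}
\item $f(m)/m$ is non-increasing, and is at most $J(P;U)$;
\item $J(P;U\mid O_1)\le4D(P)$;
\item $m\,J\big((Z,Z);U\mid O_1,\dots,O_m\big)\le2\big(d[U;U]+2f(m)-f(2m)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $U$, the $O_i$ are independent and identically distributed, and the two entries of each are independent. So $f$ is concave and $f(1)\le J(P;U)$, giving (i). For (ii), note that
\[
 J(X;U\mid O_1)\le H(U+X_2\mid U+X_1)-H(X)\le d[X;X]\le2D(P),
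\]
and similarly for $-Y$.

For (iii), write $O=(O_1,\dots,O_m)$. Let $(U',O')$ be an independent copy of $(U,O)$, with noise variables $X_i',Y_i'$, and put $S=U-U'$. We estimate $I(S;O,O')$ in two ways.

Adding $S$ to every entry of $O'$ produces $m$ further observations of $U$, with fresh noise. Since $O'$ is independent of $(U,O)$, this gives
\[
 f(2m)-f(m)\le I(U;S,O'\mid O)=I(U;S\mid O,O')=H(S\mid O,O')-H(U'\mid O').
\]
Now $H(U'\mid O')=H(U)-f(m)$ and $H(S)=H(U)+d[U;U]$. Hence
\[
 I(S;O,O')\le d[U;U]+2f(m)-f(2m).
\]

On the other hand, $(O_i,O_i')$ determines $S+X_i+Y_i'$, and $X_i+Y_i'$ is a fresh copy of $Z$. By the chain rule,
\[
 I(S;O,O')\ge\sum_{i=1}^mJ(Z;S\mid O_{<i},O'_{<i}).
\]
The variables $U$ and $U'$ remain independent under this conditioning. By Lemma \ref{lem:J}(i) and (ii), each term is therefore at least both $J(Z;U\mid O)$ and $J(Z;-U\mid O)$. These two quantities sum to $J((Z,Z);U\mid O)$.
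\end{proof}

\subsection{The recursive step}

For a system $\cU$ and $\lambda>0$, define
\[
 \beta(\cU,\lambda)=\inf\Big\{D(P)+\lambda\sqrt{k\,J(P;\cU)}\ :\ J(P;\cU)\le500k\Big\}.
\]
The infimum is over all pairs $P$ on $G$ satisfying the constraint. Put $\tau=k4^{-k}$.

\begin{lemma}\label{lem:step}
Suppose that $\cU$ is admissible and $\beta(\cU,\lambda)<2k$. Then there is an admissible system $\cU'$ with
\[
 \rho(\cU')\le\rho(\cU)+O(k),\qquad \beta(\cU',1.1\lambda)\le\beta(\cU,\lambda)+4\tau.
\]
\end{lemma}

\begin{proof}
Write $\beta=\beta(\cU,\lambda)$ and $\beta'=\beta(\cU',1.1\lambda)$. Let $\kappa>0$ be sufficiently small in terms of $k$, $\lambda$ and $\cU$; in particular $\kappa\le\tau$ and $\beta+\kappa<2k$. Choose $P=(X,Y)$ within $\kappa$ of the infimum defining $\beta$. Put $j=J(P;\cU)$ and $Z=X+Y$, and note that $D(P)<2k$.

Adding independent variables to $X$ and $Y$ does not increase $J(P;\cU)$. So
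\begin{equation}\label{eq:noise}
 D(X+N,Y+N')\ge D(P)-\kappa\qquad\text{for all }N,N'.
\end{equation}
Take a pair $(U,V)$ from $\cU$. By Lemma \ref{lem:D}(iv) and \eqref{eq:noise}, we can pass to coupled fibers over $U+X$ and $V+Y$ while increasing $D(U,V)$ by at most $\kappa$ on average. The same is true of fibers over $U-Y$ and $V-X$, since $D(U-Y,V-X)=D(X-V,Y-U)$.

Performing both operations $m$ times gives a system $\cU_m$, whose first components are distributed as the fibers $(U\mid O_1,\dots,O_m)$ of Lemma \ref{lem:observe}. Let $f$ now denote the average over $\cU$ of the function in that lemma. Then
\begin{equation}\label{eq:Um}
 D(\cU_m)\le D(\cU)+2m\kappa,\qquad \rho(\cU_m)\le\rho(\cU)+f(m)\le\rho(\cU)+mj,
\end{equation}
the second bound coming from Lemma \ref{lem:J}(ii). Every $m$ used below is bounded in terms of $k$ and $\lambda$ alone. So $\cU_m$ is admissible if $\kappa$ is small enough.

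\smallskip\noindent\emph{Case A: $\lambda\sqrt{kj}\le\tau$.} Take $\cU'=\cU$. Using $P$ itself gives $\beta'\le\beta+\kappa+0.1\tau$.

\smallskip\noindent\emph{Case B: $j\ge32k$.} Take $\cU'=\cU_1$, which raises $\rho$ by at most $j\le500k$. Lemma \ref{lem:observe}(ii) gives $J(P;\cU')\le8k\le j/4$, and so $\beta'\le\beta+\kappa$.

\smallskip\noindent\emph{Case C: $\tau^2/(\lambda^2k)<j<32k$.} Let $m_0=\lceil16000k/j\rceil$. By Lemma \ref{lem:observe}(i) and the pigeonhole principle, some $m=2^im_0$ with $0\le i<500$ satisfies
\[
 \frac{f(m)}m-\frac{f(2m)}{2m}\le\frac j{500}.
\]
Take $\cU'=\cU_m$. Since $mj\ll k$, the bound on $\rho(\cU')$ follows from \eqref{eq:Um}. By Lemma \ref{lem:observe}(iii),
\[
 J\big((Z,Z);\cU'\big)\le2\Big(\frac{4k}m+\frac j{250}\Big)\le\frac j{100}.
\]
Hence $D(Z,Z)\ge\beta'-0.11\lambda\sqrt{kj}$. Also $J(P;\cU')\le j$, so $\beta'\le1.1(\beta+\kappa)<3k$.

Next consider the fibers in \eqref{eq:swap}. Put
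\[
 g(a)=J(X_a;\cU),\qquad E=\{a:g(a)>250k\},\qquad p=\PP(Z\in E).
\]
By \eqref{eq:swapJ} we have $\EE\,g(Z)\le j$ and $J(P_{ab};\cU')\le g(a)+g(b)$. If $a,b\notin E$, it follows that
\[
 D(P_{ab})\ge\beta'-1.1\lambda\sqrt{k(g(a)+g(b))}.
\]
The other pairs $(a,b)$ have total probability at most $2p$, and for them we use $D(P_{ab})\ge0$. Jensen's inequality and \eqref{eq:swap} now give
\[
 2D(P)\ge2\beta'-6pk-1.1(0.1+\sqrt2)\lambda\sqrt{kj}.
\]
As $1.1(0.1+\sqrt2)<1.7$, we conclude that
\begin{equation}\label{eq:gain}
 \beta'\le\beta+\kappa-0.15\lambda\sqrt{kj}+3pk.
\end{equation}
Markov's inequality gives $p\le j/(250k)<1/2$. If $\lambda\sqrt{kj}\ge j$, the last two terms in \eqref{eq:gain} have negative sum and we are done. So assume $\lambda\sqrt{k/j}<1$. It now suffices to show that $p\le4^{-k}$.

Suppose instead that $p>4^{-k}$. Then $h(p)\le4pk$ and $\kappa\le pk$. Let $X',Y'$ have the laws of $X,Y$ given $Z\in E$, and let $X'',Y''$ have their laws given $Z\notin E$. We claim that
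\begin{equation}\label{eq:rare}
 D(X',Y')\le47k,\qquad D(X',Y)\le47k.
\end{equation}
Let $Q'$ be either of these pairs, and let $Q''$ be $(X'',Y'')$ or $(X'',Y)$ respectively. Then $P$ is a mixture of $Q'$ and $Q''$ with weights $p$ and $1-p$. By Lemma \ref{lem:J}(ii),
\[
 J(Q'';\cU)\le\frac{j+2h(p)}{1-p}\le j+80pk\le500k.
\]
The function $t\mapsto\lambda\sqrt{kt}$ is increasing and concave, with derivative less than $1/2$ at $j$. So near-minimality of $P$ gives $D(Q'')\ge D(P)-\kappa-40pk$. By Lemma \ref{lem:D}(ii),
\[
 pD(Q')\le D(P)+h(p)-(1-p)D(Q'')\le pD(P)+45pk,
\]
which proves \eqref{eq:rare}.

Finally, Lemma \ref{lem:J}(ii) shows that
\[
 250k<\EE[g(Z)\mid Z\in E]\le J(X';\cU)+I(X;Z\mid Z\in E).
\]
By Lemmas \ref{lem:J}(i) and \ref{lem:D}(i), the first term on the right is at most
\[
 J(X';Y)+J(Y;X)+j\le94k+4k+32k.
\]
For the second, conditioning independent variables on an event of probability $p$ creates mutual information at most $\log(1/p)\le2k$. Therefore
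\begin{align*}
 I(X;Z\mid Z\in E)&=H(Z\mid Z\in E)-H(Y')+I(X;Y\mid Z\in E)\\
 &\le F(X',Y')-H(Y')+2k\le96k.
\end{align*}
The total is at most $226k$, a contradiction.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
Start with $\lambda=\eps$ and the system consisting of the single pair $P_0$. By Lemma \ref{lem:D}(i), we have $\rho\le2k$ and $\beta\le D(P_0)+3\eps k$. Apply Lemma \ref{lem:step} until $\lambda\ge2\eps^{-50}$. This takes $t\ll\log(1/\eps)\le k$ steps. If $k_0$ is large then $4t\tau\le k2^{-k}\le\eps k$, so $\beta\le D(P_0)+4\eps k<2k$ throughout. At the end, choose $P$ within $\eps k$ of the infimum. Then $D(P)\le D(P_0)+5\eps k$ and $\lambda\sqrt{kJ(P;\cU)}\le2k$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropic}]
Take $P$ and $\cU$ from Proposition \ref{prop:smooth}. Among pairs of distributions supported within the support of $X_0$, choose $(U_1,U_2)$ to minimize
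\[
 \Phi=d[U_1;U_2]+\frac1{44}\sum_{i=1}^2\big(\rho(U_i)+\eps^{-100}J(P;U_i)\big).
\]
A minimizer exists by compactness. Averaging over $\cU$ the value at $(U,U)$ shows that the minimum is $O(k\log(1/\eps))$.

The functional $\Phi$ is invariant under translating each $U_i$. Translate them so that both supports contain $0$, and let $\Lambda\cong\ZZ^r$ be the group these supports generate. By \eqref{eq:anchor}, $H(Y_0\bmod\Lambda)\le44\Phi\ll k\log(1/\eps)$.

Let $\pi\colon\Lambda\to\FF_2^n$ be a homomorphism. By \eqref{eq:dfib} and Lemma \ref{lem:J}(ii), passing to independent fibers of $\pi$ changes $\Phi$ on average by at most $-d[\pi U_1;\pi U_2]+\frac1{44}S(\pi)$. So minimality gives \eqref{eq:stable}.

Take $s=\lceil55\ln(1/\eps)\rceil$ in Lemma \ref{lem:stable}, so that $2^s\le2\eps^{-39}$ and $H(N_s\bmod2\Lambda)\ge(1-\eps)r$. By Lemma \ref{lem:J}(i), $J(P;N_s)\le2^s\cdot44\eps^{100}\Phi$. Proposition \ref{prop:bm} now yields
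\[
 D(P_0)+5\eps k\ge D(P)\ge(1-2\eps)r-O(\eps k).
\]
Hence $r\le D(P_0)+O(\eps k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:entropic} to $X_0=Y_0=U_A$, with $k=C\log K$ and with $\eps/C^2$ in place of $\eps$, where $C$ is a large absolute constant. The hypothesis $\eps/C^2\ge K^{-C}$ holds because $\eps\ge1/K$ and $K\ge2$. We obtain $\Lambda$ of rank at most $(1+\eps)\log K$ with $H(U_A\bmod\Lambda)\ll\log K\log(1/\eps)$. Some coset of $\Lambda$ has probability at least $2^{-H(U_A\bmod\Lambda)}$, and we let $A'$ be its intersection with $A$.
\end{proof}

\section{\freiman{} dimension and progressions}\label{sec:applications}

Both applications begin in the same way. Put $k=C\log K$ with $C$ a large constant. For a parameter $\eta>0$, choose $X,Y$ supported on $A$ to minimize
\begin{equation}\label{eq:min}
 D(X,Y)+\eta\big(2\log|A|-H(X)-H(Y)\big).
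\end{equation}
Comparison with $(U_A,U_A)$ shows that
\begin{equation}\label{eq:minbounds}
 D(X,Y)\le\log K,\qquad H(X),H(Y)\ge\log|A|-\eta^{-1}\log K.
\end{equation}

\subsection{\freiman{} dimension}

\begin{proof}[Proof of Corollary \ref{cor:freiman}]
Rescaling $\eps$ as above, it suffices to obtain dimension $\log K+O(\eps k)+1$ when $2^{-k}\le\eps\le1/10$. Take $\eta=\eps/(44\log(1/\eps))$, and let $A'$ be the union of the supports of $X$ and $Y$. It is large enough by \eqref{eq:minbounds}.

Replace $A'$ by a \freiman{} isomorphic copy of rank $\dim(A')$. This preserves $D$ for all pairs supported on $A'$. Translate $X$ and $Y$ separately so that both supports contain $0$. These supports then generate a lattice $\Lambda_0$ of rank at least $\dim(A')-1$. By minimality and Lemma \ref{lem:D}(iii),
\begin{equation}\label{eq:Dstable}
 D(\phi X,\phi Y)\le\eta\big(H(\phi X)+H(\phi Y)\big)
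\end{equation}
for every homomorphism $\phi$ defined on $\Lambda_0$.

Let $\Lambda\le\Lambda_0$ be given by Theorem \ref{thm:entropic}. Enlarging it without changing its rank, we may assume that $\Lambda_1=\Lambda_0/\Lambda$ is torsion-free. Let $\bar X,\bar Y$ be the images of $X,Y$ in $\Lambda_1$. Then $H(\bar Y)\ll k\log(1/\eps)$, and $H(\bar X)\le H(\bar Y)+2k$ by Lemma \ref{lem:D}(i) and (iii). So \eqref{eq:Dstable} gives $D(\bar X,\bar Y)\ll\eps k$.

Proposition \ref{prop:bm} with $s=1$ and Lemma \ref{lem:D}(i) give $H(\bar X\bmod2\Lambda_1)\le8D(\bar X,\bar Y)$, and the same holds for $\bar Y$. By \eqref{eq:Dstable}, the pair $\bar X,\bar Y$ satisfies \eqref{eq:stable}. So Lemma \ref{lem:stable} bounds the rank of $\Lambda_1$ by $32D(\bar X,\bar Y)\ll\eps k$. Adding the rank of $\Lambda$ completes the proof.
\end{proof}

\subsection{The \freiman{}--Bilu theorem}

The growth estimate below is Raghavan's argument \cite{raghavan}, adapted to $D$, and the passage to a Bohr set follows \cite{sanders,raghavan}. The additional point is that the doubling constant survives essentially unchanged, so that Theorem \ref{thm:entropic} applies with its sharp constant.

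We use two standard facts. The discrete John theorem of Tao and Vu \cite[Theorem 1.6]{john} shows that the intersection $Q$ of a rank $r$ lattice with a symmetric convex body contains a proper progression of rank at most $r$ and size at least $O(r)^{-7r/2}|Q|$. Ruzsa's covering lemma \cite[Lemma 2.14]{tv} says that a set $S$ is covered by at most $|S+T|/|T|$ translates of $T-T$.

\begin{proof}[Proof of Theorem \ref{thm:bilu}]
Take $\eta=1/\log k$ in \eqref{eq:min}, and put $\Delta=k\log k$.

\smallskip\noindent\emph{Polynomial growth.} Write $X^{(m)}$ for the sum of $m$ copies of $X$, and put
\[
 D_m=D(X^{(m)},Y^{(m)}),\qquad g(m)=H(X^{(m)})+H(Y^{(m)})-H(X)-H(Y).
\]
Conditioning one summand of each of $X^{(m+1)}$ and $Y^{(m+1)}$ on the sum lowers $H(X)+H(Y)$ by $g(m+1)-g(m)$ on average. So Lemma \ref{lem:D}(iv) and minimality give $D_{m+1}\le D_m+\eta(g(m+1)-g(m))$, whence $D_m\le k+\eta g(m)$. By Lemma \ref{lem:D}(i),
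\[
 g(2m)\le g(m)+4D_m\le(1+4\eta)g(m)+4k.
\]
Thus $g(m)\ll\Delta$ and $D_m\ll k$ for all $m\le k^{10}$.

Let $m=\lceil k^6\rceil$ and $T=X^{(m)}+Y^{(m)}$. By Lemma \ref{lem:J}(i), $J(T;X)\le g(m+1)/m\ll k^{-4}$. Now $J(T;X)$ is the average over $x$ of the relative entropy of $x+T$ with respect to $X+T$. By the inequalities of Markov and Pinsker, these two laws are within $1/100$ in $\ell^1$ for all $x$ outside a set of $X$-probability $O(k^{-4})$. Let $X_1$ be $X$ conditioned to avoid that set, and define $Y_1$ in the same way. By Lemma \ref{lem:D}(ii), applied twice, and \eqref{eq:minbounds},
\begin{equation}\label{eq:X1}
 D(X_1,Y_1)\le\log K+O(k^{-2}),\qquad H(Y_1)\ge\log|A|-O(\Delta).
\end{equation}

\smallskip\noindent\emph{A Bohr set.} Let $\Sigma$ be the set of characters $\gamma$ of $\ZZ^n$ with $|\EE\,\gamma(T)|\ge1/2$, and let
\[
 B=\{x\in\ZZ^n:|\arg\gamma(x)|\le1/2\text{ for all }\gamma\in\Sigma\}.
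\]
Put $\ell=\lceil k^2\rceil$ and $W=T^{(\ell)}+U_A$. Then
\[
 H(W)\le F(X^{(m\ell)},Y^{(m\ell)})+J(X;U_A)\le\log|A|+O(\Delta).
\]
By Plancherel's theorem and Jensen's inequality, $\int|\EE\,\gamma(W)|^2\,d\gamma\ge2^{-H(W)}$. The complement of $\Sigma$ contributes at most $4^{-\ell}/|A|$, so $\Sigma$ has Haar measure at least $2^{-H(W)-1}$. For any finite non-empty $B'\subseteq B$ we have $|\EE\,\gamma(U_{B'})|\ge1/2$ on $\Sigma$, so Plancherel's theorem gives $|B'|\le8\cdot2^{H(W)}$. Hence $|B|\le2^{O(\Delta)}|A|$.

\smallskip\noindent\emph{Lifting.} Consider the torsion-free group
\[
 \Gamma=\{(x,\theta)\in\ZZ^n\times\ell^\infty(\Sigma;\RR):e^{i\theta_\gamma}=\gamma(x)\text{ for all }\gamma\in\Sigma\},
\]
and let $\Gamma_t$ be the subset on which $\|\theta\|_\infty\le t$. Projection to $\ZZ^n$ is a bijection from $\Gamma_{1/2}$ to the finite set $B$. In particular $\Gamma_0$ is trivial, and $\Gamma$ embeds as a discrete subgroup of $\ell^\infty(\Sigma;\RR)$.

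If $x,x'$ are values of $X_1$, the laws of $x+T$ and $x'+T$ are within $1/50$ in $\ell^1$. So $|\gamma(x)-\gamma(x')|\le1/25$ for $\gamma\in\Sigma$, and the same holds for $Y_1$. After translation, $X_1$ and $Y_1$ therefore lift to variables $\tilde X,\tilde Y$ with values in $\Gamma_{1/8}$. Their sum is determined by its projection, so $D(\tilde X,\tilde Y)=D(X_1,Y_1)$.

Apply Theorem \ref{thm:entropic} in $\Gamma$ with $\eps=k^{-3}$. By \eqref{eq:X1}, we get a lattice $\Lambda\le\Gamma$ of rank
\[
 r\le\log K+O(k^{-2})\le\log K+1/\log K
\]
such that $H(\tilde Y\mid\tilde Y\bmod\Lambda)\ge\log|A|-O(\Delta)$. So some coset of $\Lambda$ contains at least $2^{-O(\Delta)}|A|$ values of $\tilde Y$. These correspond to a subset $A'\subseteq A$, and a translate of $A'$ lies in the projection of $Q=\Lambda\cap\Gamma_{1/4}$.

\smallskip\noindent\emph{Covering.} Apply the discrete John theorem to $Q$ and project. This gives a proper progression $R\subseteq B$ of rank at most $r$ with $|R|\ge2^{-O(\Delta)}|A|$. Since $Q+Q\subseteq\Gamma_{1/2}$, we have $|A'+R|\le|B|\le2^{O(\Delta)}|R|$. Also $|A+A'|\le K|A|\le2^{O(\Delta)}|A'|$. Two applications of the covering lemma cover $A$ by $2^{O(\Delta)}$ translates of $2R-2R$, and hence by $2^{O(\Delta)}$ translates of $R$.

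Finally, halving a non-trivial side of $R$ (rounding up) multiplies its size by at most $2/3$ and doubles the number of translates. After $O(\Delta)$ halvings we have $|R|\le|A|$.
\end{proof}

\section{Random lattices and the lower bound}\label{sec:lower}

We take the points of a lattice in a ball. The lattice is discrete enough to push the doubling below $2^n$, but has no dense sublattice of noticeably smaller rank. The following two results were combined for a similar purpose by Lovett and Regev \cite{lr}.

\begin{theorem}[{\cite[Proposition 3]{sw}; see \cite[Theorem 3.1]{lr}}]\label{thm:sw}
There is $0<c_1\le1$ such that, for all large $n$, some lattice $L\subseteq\RR^n$ of determinant $1$ has $\det(M)^{1/r}\ge c_1n^{(1-r/n)/2}$ for every sublattice $M$ of rank $r\ge1$.
\end{theorem}

\begin{theorem}[{Reverse Minkowski theorem \cite{rs}}]\label{thm:rm}
If every sublattice of a lattice $M\subseteq\RR^n$ has determinant at least $1$, then $\sum_{v\in M}e^{-\pi t^2|v|^2}\le3/2$, where $t=10(\ln n+2)$.
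\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $n=\lceil(1+3\eps)\log K\rceil$, so that $(1+\eps)\log K\le(1-\eps)n$ and $n\le2\log K$. Take $L$ from Theorem \ref{thm:sw}. Its non-zero vectors satisfy $|v|^2\ge c_2n$, where $c_2=c_1^2/2$.

Let $B$ and $B^*$ be the balls about the origin with radii $R$ and $R^*$, where
\[
 R^2=\frac{c_2n}{64\eps},\qquad (R^*)^2=4R^2-c_2n=4R^2(1-16\eps).
\]
The inscribed cube shows that $\vol B\ge(c_2/(16\eps))^{n/2}$. Also $K_0:=\vol B^*/\vol B\le2^{(1-8\eps)n}$, so $2K_0+1\le K$ when $K$ is large.

For $x$ uniform in $\RR^n/L$, the sets $A=(x+L)\cap B$ and $A^*=(2x+L)\cap B^*$ have expected sizes $\vol B$ and $\vol B^*$. So we can fix $x$ with
\[
 |A|-\frac{|A^*|}{2K_0}\ge\frac12\vol B.
\]
For distinct $a,a'\in A$, the parallelogram law gives $|a+a'|^2\le4R^2-c_2n$, so $a+a'\in A^*$. Hence $|A+A|\le|A|+|A^*|\le K|A|$. After translation we regard $A$ as a subset of $L\cong\ZZ^n$.

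Now let $A'\subseteq A$ be non-empty with $\rk(A')\le(1-\eps)n$, and let $M$ be the lattice generated by $A'-A'$. Every sublattice $M'\le M$ of rank $r\ge1$ has $\det(M')^{1/r}\ge\sigma:=c_1n^{\eps/2}$. A translate of $A'$ lies in $M\cap2B$. Applying Theorem \ref{thm:rm} to $\sigma^{-1}M$, we get
\[
 |A'|\le\tfrac32\exp\Big(\frac{4\pi t^2R^2}{\sigma^2}\Big)=\tfrac32\exp\Big(O\Big(\frac{n\log^2n}{\eps n^\eps}\Big)\Big).
\]
Since $\eps\ge(\log n)^{-1/2}$, this is at most $2^n$ for large $K$. Therefore
\[
 \frac{|A|}{|A'|}\ge\frac12\Big(\frac{c_2}{64\eps}\Big)^{n/2}\ge K^{\frac12\log(1/\eps)-C}.\qedhere
\]
\end{proof}

\begin{remark}
Every finite subset of $\ZZ^n$ is \freiman{} isomorphic to a set of integers, and $\dim\ge\rk$. So the same lower bound holds for subsets of $\ZZ$ and \freiman{} dimension.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bilu} Y.~Bilu, \emph{Structure of sets with small sumset}, Ast\'erisque \textbf{258} (1999), 77--108.

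\bibitem{cs} E.~Croot and O.~Sisask, \emph{A probabilistic technique for finding almost-periods of convolutions}, Geom. Funct. Anal. \textbf{20} (2010), 1367--1396.

\bibitem{freiman} G.~A.~\freiman{}, \emph{Foundations of a structural theory of set addition}, Amer. Math. Soc., 1973.

\bibitem{ggmt} W.~T.~Gowers, B.~Green, F.~Manners and T.~Tao, \emph{On a conjecture of Marton}, Ann. of Math. \textbf{201} (2025), 515--549.

\bibitem{gmt} B.~Green, F.~Manners and T.~Tao, \emph{Sumsets and entropy revisited}, Random Structures Algorithms \textbf{66} (2025); arXiv:2306.13403.

\bibitem{gt} B.~Green and T.~Tao, \emph{Compressions, convex geometry and the Freiman--Bilu theorem}, Q. J. Math. \textbf{57} (2006), 495--504.

\bibitem{hkt} P.~van Hintum, P.~Keevash and M.~Tiba, \emph{On Ruzsa's discrete Brunn--Minkowski conjecture}, arXiv:2306.13225.

\bibitem{lr} S.~Lovett and O.~Regev, \emph{A counterexample to a strong variant of the Polynomial Freiman--Ruzsa conjecture in Euclidean space}, Discrete Anal. (2017), Paper No.~8.

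\bibitem{manners} F.~Manners, \emph{Finding a low-dimensional piece of a set of integers}, Int. Math. Res. Not. (2017).

\bibitem{raghavan} R.~Raghavan, \emph{Improved bounds for the Freiman--Ruzsa theorem}, arXiv:2512.11217.

\bibitem{rs} O.~Regev and N.~Stephens-Davidowitz, \emph{A reverse Minkowski theorem}, Ann. of Math. \textbf{199} (2024), 1--49.

\bibitem{ruzsa} I.~Z.~Ruzsa, \emph{Sumsets and entropy}, Random Structures Algorithms \textbf{34} (2009), 1--10.

\bibitem{sanders} T.~Sanders, \emph{The structure theory of set addition revisited}, Bull. Amer. Math. Soc. \textbf{50} (2013), 93--127.

\bibitem{sw} U.~Shapira and B.~Weiss, \emph{A volume estimate for the set of stable lattices}, C. R. Math. Acad. Sci. Paris \textbf{352} (2014), 875--879.

\bibitem{tv} T.~Tao and V.~Vu, \emph{Additive combinatorics}, Cambridge Univ. Press, 2006.

\bibitem{john} T.~Tao and V.~Vu, \emph{John-type theorems for generalized arithmetic progressions and iterated sumsets}, Adv. Math. \textbf{219} (2008), 428--449.

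\end{thebibliography}

\end{document}
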